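\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\let\fii\varphi
\let\sset\subseteq
\let\dia\Diamond
\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\iK{\lgc{iK4}}
\newcommand\iS{\lgc{iS4}}
\newcommand\iGL{\lgc{iGL}}
\newcommand\IPC{\lgc{IPC}}
\newcommand\MIPC{\lgc{MIPC}}
\newcommand\Par{\mathrm{Par}}
\newcommand\R{\mathrel R}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\Sub{Sub}

\title{Admissible rules and unification\\in transitive intuitionistic modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the unification type and the decidability of admissibility for the basic transitive intuitionistic modal logics $\iK$, $\iS$, and~$\iGL$. All three have finitary unification, with or without parameters.

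Nevertheless, admissibility is undecidable in $\iK$ and~$\iS$, and also in $\lgc{CK4}$, $\lgc{CS4}$, $\lgc{IK4}$, $\lgc{IS4}$, and the monadic intuitionistic logic~$\MIPC$. None of these logics has a recursively enumerable basis of admissible rules. In~$\iK$, even unifiability of parameter-free formulas is undecidable.

For the intuitionistic G\"odel--L\"ob logic~$\iGL$, we characterize projective formulas, give an explicit basis of admissible rules, and prove that admissibility is coNEXP-complete.
\end{abstract}

\section{Introduction}

A rule is admissible in a logic if every substitution that turns its premises into theorems does the same to its conclusion. Such substitutions are called unifiers. For intuitionistic logic~$\IPC$ and for the classical modal logics $\lgc{K4}$, $\lgc{S4}$, and~$\lgc{GL}$, the theory follows a common pattern. Admissibility is decidable (Rybakov~\cite{ryb}), and in fact coNEXP-complete (Je\v r\'abek~\cite{jer:comp}). Unification is finitary, because each formula is approximated by finitely many projective formulas, and these are recognized by an extension property of their finite models (Ghilardi~\cite{ghi:int,ghi:mod}). There are explicit bases of admissible rules (Iemhoff~\cite{iem}, Je\v r\'abek~\cite{jer:adm}). Je\v r\'abek~\cite{jer:par} extended the modal theory of projective formulas and bases to formulas with parameters, which are atoms that substitutions must leave fixed.

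Much less is known when a transitive modality is added to an intuitionistic base. Van der Giessen~\cite{vdg} obtained bases and decidability for six intuitionistic modal logics, including the strong L\"ob logic and lax logic. All six contain the coreflection axiom $x\to\Box x$, which places the modal accessibility relation inside the intuitionistic order. Mojtahedi~\cite{moj} developed relativized notions of projectivity and admissibility in his work on the provability logic of Heyting arithmetic. For the direct counterparts $\iK$, $\iS$, and~$\iGL$ of the three classical systems, which lack coreflection, the decidability of admissibility and the unification type have to our knowledge remained open. The known negative results for standard modal logics concern other situations: logics with a universal modality or nominals (Wolter and Zakharyaschev~\cite{wz}), and the nontransitive logic~$\lgc K$, where unification is nullary~\cite{jer:k} and, by a recent preprint of Pawlowski~\cite{paw}, undecidable.

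In this paper we answer both questions for all three logics. Our starting point is the method of~\cite{jer:par}. There, a model that violates a formula~$\fii$ is repaired cluster by cluster. A repair is found by replacing the points above a cluster with points of the same subformula types taken from models produced by a given unifier. Progress is measured by a rank that records which formulas $\Box(\boxdot\fii\to\chi)$ hold. The main difficulty is that parameters prevent clusters from being collapsed to single points.

These ideas lead to both our positive and our negative results. After fixing notation in Section~\ref{sec:prel}, we show in Section~\ref{sec:apx} that the rank formulas suffice to \emph{define} the replacement inside the logic. The whole faulty part of a model can then be repaired by a single substitution, whatever its clusters look like, and this gives finitary unification. In Section~\ref{sec:undec}, we observe that intuitionistic successors outside a cluster act on it as parameters do, even when the language has none. As a cluster can carry an arbitrary Heyting algebra, admissibility becomes undecidable. Thus $\iK$ and~$\iS$ are decidable logics in which finite complete sets of unifiers always exist, but cannot be computed. L\"ob's axiom excludes such clusters, and in Section~\ref{sec:lob} we recover the full classical pattern for~$\iGL$.

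\section{Preliminaries and notation}\label{sec:prel}

We refer to \cite{cz} for intuitionistic and modal logic, and to \cite[\S2]{jer:par} for rules with parameters. \emph{Atoms} are divided into countably infinitely many \emph{variables} and an at most countable set~$\Par$ of \emph{parameters}. Formulas are built from atoms by $\bot,\land,\lor,\to,\Box$, with $\neg,\top,\leftrightarrow$ defined as usual, and $\boxdot\fii=\fii\land\Box\fii$. The connective~$\dia$ appears only in Section~\ref{sec:undec}. We write $\Sub(\Gamma)$ for the set of subformulas of~$\Gamma$. The letter $\Sigma$ always denotes a finite set of formulas closed under subformulas.

A \emph{logic} is a set of formulas that contains $\IPC$ and $\Box(x\to y)\to(\Box x\to\Box y)$, and is closed under modus ponens, necessitation, and replacement of atoms by formulas. The logic $\iK$ is axiomatized by $\Box x\to\Box\Box x$, and
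\[\iS=\iK\oplus\Box x\to x,\qquad\iGL=\iK\oplus\Box(\Box x\to x)\to\Box x.\]
We write $\Gamma\vdash_L\fii$ if $\fii$ follows from $\Gamma\cup L$ by modus ponens and necessitation.

\emph{Substitutions} fix all parameters. A \emph{unifier} of~$\fii$ is a substitution~$\sigma$ with $\vdash_L\sigma(\fii)$. A substitution $\theta$ is \emph{more general} than~$\sigma$ if there is~$\tau$ such that $\vdash_L\sigma(x)\leftrightarrow\tau(\theta(x))$ for all variables~$x$. A set of unifiers of~$\fii$ is \emph{complete} if each unifier of~$\fii$ is less general than one of its members. Unification is \emph{finitary} if every formula has a finite complete set of unifiers, and some formula needs at least two.

A formula~$\fii$ is \emph{projective} if it has a unifier~$\theta$ such that $\fii\vdash_L\theta(x)\leftrightarrow x$ for all variables~$x$. Such a \emph{projective unifier} is more general than any other unifier of~$\fii$, and $\vdash_L\theta(\chi)$ iff $\fii\vdash_L\chi$.

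A \emph{rule} $\Gamma/\Delta$ is a pair of finite sets of formulas. It is \emph{admissible} if each common unifier of~$\Gamma$ unifies a member of~$\Delta$. It is \emph{derivable} from a set of rules~$\mathcal B$ if it can be obtained from $\mathcal B$ and~$\vdash_L$ by substitution, weakening, and cut. We call $\mathcal B$ a \emph{basis} if the rules derivable from it are exactly the admissible ones.

A \emph{frame} is a set with a partial order~$\le$ and a transitive relation~$R$ such that $u\le u'\R v'\le v$ implies $u\R v$. A \emph{model} assigns a $\le$-upward closed set to each atom. Implication is evaluated along~$\le$, and $\Box$ along~$R$. We write $M\vDash\fii$ if $\fii$ holds at all points of~$M$. Every model satisfies~$\iK$. An \emph{$L$-model} is a finite model, with $R$ reflexive if $L=\iS$, irreflexive if $L=\iGL$, and unrestricted if $L=\iK$.

The model $\sigma(M)$ has the same frame as~$M$, and $\sigma(M),u\vDash\fii$ iff $M,u\vDash\sigma(\fii)$. The \emph{type} of a point is $\tp_M(u)=\{\chi\in\Sigma:M,u\vDash\chi\}$.

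\begin{Def}
For $T\sset\mathcal P(\Sigma)$, put
\[\psi_T=\bigwedge_{c\in\mathcal P(\Sigma)\smallsetminus T}\Bigl(\bigwedge c\to\bigvee(\Sigma\smallsetminus c)\Bigr).\]
Thus $M\vDash\psi_T$ iff the types of all points of~$M$ belong to~$T$.

Given $L\in\{\iK,\iS,\iGL\}$, let $M_T$ be the model on~$T$ ordered by inclusion, in which an atom holds at~$c$ iff it belongs to~$c$, and $c\R d$ iff $\chi,\Box\chi\in d$ whenever $\Box\chi\in c$. For $L=\iGL$, we additionally require that $d\smallsetminus c$ contain a boxed formula. We call $T$ \emph{coherent} if $M_T$ is an $L$-model in which each point~$c$ has type~$c$.
\end{Def}

A \emph{prime theory} is a set of formulas that includes~$L$, is closed under modus ponens, omits~$\bot$, and contains a disjunct of each disjunction that it contains. The following is the usual filtration argument.

\begin{Lem}\label{lem:filt}
Let $L\in\{\iK,\iS,\iGL\}$, and let $\Theta$ be closed under~$\vdash_L$. Then the set $T=\{P\cap\Sigma:P\supseteq\Theta\text{ is a prime theory}\}$ is coherent.
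\end{Lem}
\begin{proof}
The frame conditions are immediate. We prove $M_T,c\vDash\chi$ iff $\chi\in c$ by induction on~$\chi\in\Sigma$. The steps for intuitionistic connectives are as for~$\IPC$, and the only remaining task is to find a witness when $\Box\chi\notin P$. The set $\{\gamma:\Box\gamma\in P\}$ includes~$\Theta$ and all boxed formulas of~$P$, is closed under modus ponens, and omits~$\chi$. If $L=\iGL$, it also omits $\Box\chi\to\chi$. Hence it extends to a prime theory~$P'$ that omits~$\chi$, and that contains $\Box\chi$ if $L=\iGL$. Then $(P\cap\Sigma)\R(P'\cap\Sigma)$.
\end{proof}

Consequently, $\fii\vdash_L\chi$ iff every $L$-model of~$\fii$ satisfies~$\chi$, and this relation is decidable for each of the three logics.

\section{Projective approximations}\label{sec:apx}

Throughout this section, $L$ is one of $\iK$, $\iS$, $\iGL$. Following \cite[\S4.1]{jer:par}, we associate with a substitution the set of types it can produce. In the classical setting, one proves that the corresponding formula is projective by checking the model extension property. That criterion fails for $\iK$ and~$\iS$ (Remark~\ref{rem:fail}), so we will build a projective unifier directly from the substitution.

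\begin{Thm}\label{thm:apx}
Let $\sigma$ be a substitution, and let $T\sset\mathcal P(\Sigma)$ be the set of types of points in all models $\sigma(N)$, where $N$ is an $L$-model. Then $\psi_T$ is projective, and $\sigma$ unifies it.
\end{Thm}

The second claim follows from completeness. For the first, take a disjoint union to obtain a single $L$-model~$N$ such that $\sigma(N)$ realizes every type in~$T$. For $n\in N$, write $\tp(n)=\tp_{\sigma(N)}(n)$.

Put $g=\boxdot\psi_T$. A point of a model is \emph{good} if it satisfies~$g$, and \emph{bad} otherwise. The good points are closed under $\le$- and $R$-successors, and their types belong to~$T$.

\begin{Def}
For a point~$u$ of an $L$-model~$M$, let
\begin{align*}
t(u)&=\{\chi\in\Sigma:M,u\vDash g\to\chi\},\\
r(u)&=\bigcup\bigl\{\{\chi,\Box\chi\}:\Box\chi\in\Sigma,\ M,u\vDash\Box(g\to\chi)\bigr\}.
\end{align*}
The structure~$M^*$ consists of the bad points of~$M$ and a disjoint copy of~$N$. Both parts keep their relations, and for bad $u\in M$ and $n\in N$ we put
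\[u\le n\iff t(u)\sset\tp(n),\qquad u\R n\iff r(u)\sset\tp(n).\]
The valuation on~$N$ is unchanged. At bad points, the parameters from~$\Sigma$ are evaluated as in~$M$, and all other atoms are false.
\end{Def}

\begin{Lem}\label{lem:model}
$M^*$ is an $L$-model.
\end{Lem}
\begin{proof}
Since $\iK$ proves $\Box(g\to\chi)\to(g\to\Box\chi)$, all $u,v\in M$ satisfy
\begin{equation}\label{eq:mono}
\begin{aligned}
u\le v&\implies t(u)\sset t(v)\text{ and }r(u)\sset r(v),\\
u\R v&\implies r(u)\sset t(v)\cap r(v).
\end{aligned}
\end{equation}
We have to check that two consecutive $\le$-steps compose to a $\le$-step, and that any other two consecutive steps compose to an $R$-step. No step leaves~$N$. For paths $u,v,n$ with $u,v$ bad, the claim follows from~\eqref{eq:mono}. For paths $u,n,n'$ with $n\le n'$, it follows from $\tp(n)\sset\tp(n')$.

Finally, let $n\R n'$, and $u\le n$ or $u\R n$. If $\Box\chi\in\Sigma$ and $u\vDash\Box(g\to\chi)$, then $\Box\chi\in t(u)\cap r(u)\sset\tp(n)$, whence $\chi,\Box\chi\in\tp(n')$. Thus $u\R n'$.

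Antisymmetry of~$\le$, and reflexivity or irreflexivity of~$R$, are inherited from the two parts. If a parameter $p\in\Sigma$ holds at $u\le n$, then $p\in t(u)\sset\tp(n)$, and $N,n\vDash p$ because $\sigma(p)=p$. So the valuation is upward closed.
\end{proof}

The next lemma says that, as far as $\Sigma$ is concerned, a bad point cannot distinguish $\sigma(N)$ from the good part of~$M$.

\begin{Lem}\label{lem:same}
Let $u\in M$ be bad.
\begin{enumerate}
\item For $\chi\in\Sigma$, we have $M,u\vDash g\to\chi$ iff $\chi\in\tp(n)$ for all $n\in N$ with $u\le n$.
\item For $\Box\chi\in\Sigma$, we have $M,u\vDash\Box(g\to\chi)$ iff $\chi\in\tp(n)$ for all $n\in N$ with $u\R n$.
\end{enumerate}
\end{Lem}
\begin{proof}
The left-to-right implications hold by definition. If the left-hand side fails, there is a good $v\nvDash\chi$ with $u\le v$ in case~(i), and $u\R v$ in case~(ii). As $v$ is good, $t(v)=\tp_M(v)\in T$, so $t(v)=\tp(n)$ for some $n\in N$. Then $\chi\notin\tp(n)$, and \eqref{eq:mono} gives $u\le n$ or $u\R n$, respectively.
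\end{proof}

\begin{Lem}\label{lem:transl}
For every formula~$\alpha$, there is a formula~$\alpha^*$ such that $\vdash_Lg\to\alpha^*$, and
\[M,u\vDash\alpha^*\iff M^*,u\vDash\alpha\]
for all $L$-models~$M$ and all bad $u\in M$.
\end{Lem}
\begin{proof}
For $n\in N$, put
\begin{align*}
\lambda_n&=\bigvee\{g\to\chi:\chi\in\Sigma\smallsetminus\tp(n)\},\\
\mu_n&=\bigvee\bigl\{\Box(g\to\chi):\Box\chi\in\Sigma,\ \{\chi,\Box\chi\}\nsubseteq\tp(n)\bigr\}.
\end{align*}
Then $u\le n$ iff $M,u\nvDash\lambda_n$, and $u\R n$ iff $M,u\nvDash\mu_n$. Let $p^*=g\lor p$ for $p\in\Sigma\cap\Par$, and $\alpha^*=g$ if $\alpha$ is $\bot$ or any other atom. Let $^*$ commute with $\land$ and~$\lor$, and define
\begin{align*}
(\alpha\to\beta)^*&=g\lor\Bigl((\alpha^*\to\beta^*)\land\bigwedge\{\lambda_n:N,n\nvDash\alpha\to\beta\}\Bigr),\\
(\Box\alpha)^*&=g\lor\Bigl(\Box\alpha^*\land\bigwedge\{\mu_n:N,n\nvDash\alpha\}\Bigr).
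\end{align*}
The claim follows by induction on~$\alpha$. In each displayed clause, the first conjunct tests the bad successors of~$u$, since all starred formulas hold at good points. The second conjunct tests the successors of~$u$ in~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
For variables $x\in\Sigma$, put
\[\theta(x)=(g\to x)\land(\sigma(x))^*,\]
and let $\theta$ fix all other variables. Then $\vdash_Lg\to(\theta(x)\leftrightarrow x)$, and $\psi_T\vdash_Lg$. It remains to show that $\theta(M)\vDash\psi_T$ for every $L$-model~$M$.

A good point of~$M$ has the same type in $\theta(M)$ as in~$M$, and this type is in~$T$. For bad points~$u$ of~$M$, we prove
\begin{equation}\label{eq:agree}
\theta(M),u\vDash\chi\iff\sigma(M^*),u\vDash\chi
\end{equation}
by induction on $\chi\in\Sigma$. The cases of parameters, $\bot$, $\land$, and~$\lor$ are clear.

Let $\chi=x$ be a variable. If $M^*,u\vDash\sigma(x)$, then $x\in\tp(n)$ for all $n\ge u$ in~$N$, so $M,u\vDash g\to x$ by Lemma~\ref{lem:same}. Together with Lemma~\ref{lem:transl}, this gives~\eqref{eq:agree}.

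Let $\chi=\alpha\to\beta$. The left-hand side of~\eqref{eq:agree} holds iff $M,u\vDash g\to\chi$, and every bad $v\ge u$ that satisfies~$\alpha$ in $\theta(M)$ also satisfies~$\beta$ there. By Lemma~\ref{lem:same}~(i) and the induction hypothesis, this is equivalent to the right-hand side.

Let $\chi=\Box\alpha$. The left-hand side holds iff $M,u\vDash\Box(g\to\alpha)$, and all bad $R$-successors of~$u$ satisfy $\alpha$ in~$\theta(M)$. We conclude in the same way using Lemma~\ref{lem:same}~(ii).

By Lemma~\ref{lem:model} and the definition of~$T$, all types in $\sigma(M^*)$ belong to~$T$. Hence so do all types in~$\theta(M)$.
\end{proof}

\begin{Cor}\label{cor:fin}
Let $\Gamma$ be a finite set of formulas, $\Sigma=\Sub(\Gamma)$, and let $\Pi$ consist of those projective formulas~$\psi_T$ for which every $c\in T$ includes~$\Gamma$.
\begin{enumerate}
\item Choosing a projective unifier of each $\psi\in\Pi$ gives a complete set of unifiers of~$\bigwedge\Gamma$.
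\item $\Gamma/\Delta$ is admissible iff for every $\psi\in\Pi$ there is $\delta\in\Delta$ with $\psi\vdash_L\delta$.
\item $\iK$, $\iS$, and~$\iGL$ have finitary unification, with or without parameters.
\end{enumerate}
\end{Cor}
\begin{proof}
Each $\psi\in\Pi$ derives~$\Gamma$, and by Theorem~\ref{thm:apx}, each unifier of~$\bigwedge\Gamma$ unifies a member of~$\Pi$. This implies (i) and~(ii).

For~(iii), it remains to find a formula that needs two unifiers. The logics have the disjunction property: below a disjoint union of countermodels, add a point related to all of it by both $\le$ and~$R$, and $R$-reflexive iff $L=\iS$. Thus no unifier of $x\lor\neg x$ is more general than both $x\mapsto\top$ and $x\mapsto\bot$.
\end{proof}

\section{Undecidability}\label{sec:undec}

Corollary~\ref{cor:fin} does not tell us which of the finitely many formulas~$\psi_T$ are projective. We now show that for $\iK$ and~$\iS$, no algorithm can do so. The proof also applies to the usual logics with an independent possibility operator.

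\begin{Def}
A logic in the language with~$\dia$ is \emph{standard} if it is axiomatized over $\iK$ by $\Box(x\to y)\to(\dia x\to\dia y)$ and any subset of the following axioms:
\begin{gather*}
\Box x\to x,\qquad\dia\Box x\to\Box x,\qquad x\to\dia x,\qquad\dia\dia x\to\dia x,\qquad\dia x\to\Box\dia x,\\
\dia\bot\to\bot,\qquad\dia(x\lor y)\to\dia x\lor\dia y,\qquad(\dia x\to\Box y)\to\Box(x\to y).
\end{gather*}
\end{Def}

Examples are the constructive logics $\lgc{CK4}$ and $\lgc{CS4}$ (see~\cite{ampr}), and the Fischer Servi logics $\lgc{IK4}$ and $\lgc{IS4}$ (see~\cite{sim}). The largest standard logic is $\lgc{IS5}=\MIPC$, the one-variable fragment of intuitionistic predicate logic~\cite{bull}.

\begin{Thm}\label{thm:undec}
Let $L$ be a standard logic, or a logic in the language without~$\dia$ such that $\iK\sset L\sset\MIPC$.
\begin{enumerate}
\item The set of $L$-admissible parameter-free rules with one premise and one conclusion is not recursively enumerable.
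\item If\/ $\Par$ is infinite, unifiability in~$L$ is undecidable.
\item For $L=\iK$, unifiability of parameter-free formulas is undecidable.
\end{enumerate}
\end{Thm}

We use Shehtman's theorem~\cite{she} (see also \cite[Ch.~16]{cz}): there is a nonmodal formula~$\eta(\vec x)$ such that the superintuitionistic logic~$\Lambda$ axiomatized by~$\eta$ is undecidable. As $\Lambda$ is recursively enumerable, its complement is not. Fix~$\eta$, and let $\zeta(p_1,\dots,p_m)$, $m\ge1$, be a nonmodal formula whose atoms are distinct from~$\vec x$. We will encode the question whether $\zeta\in\Lambda$.

\begin{Def}\label{def:pi}
Let $o,\rho_1,\dots,\rho_m$ be $\dia$-free formulas not containing~$\vec x$. For a nonmodal formula $\gamma(\vec x,\vec p)$, obtain $\gamma^o$ by replacing $\bot$ with~$o$, each $x\in\vec x$ with $x\lor o$, and each $p_j$ with $\rho_j\lor o$. Put
\[\pi=\Box\bigl(\eta^o\land(\Box\zeta^o\to o)\bigr)\to\Box o.\]
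\end{Def}

In any Heyting algebra, the interval $[o,1]$ is a Heyting algebra with the same $\land,\lor,\to$, and with bottom~$o$. Hence $o\to\gamma^o$ is always a theorem of~$\iK$, and so is $\gamma^o$ for $\gamma\in\IPC$.

The unifier in the next lemma selects the first failing item on a finite list. This device comes from Wolter and Zakharyaschev~\cite{wz}, who evaluate the conditions with a universal modality. We replace that modality by a maximality argument.

\begin{Lem}\label{lem:unif}
If $\zeta\in\Lambda$, then $\pi$ has an $\iK$-unifier that changes only the variables~$\vec x$.
\end{Lem}
\begin{proof}
There are substitutions $s_1,\dots,s_k$ of nonmodal formulas in~$\vec p$ for~$\vec x$ such that $\IPC$ proves $\bigwedge_is_i(\eta)\to\zeta$. Put $\gamma_i=(s_i(\eta))^o$, so that $\vdash_{\iK}\bigwedge_i\Box\gamma_i\to\Box\zeta^o$. For $x\in\vec x$, define
\[\tau(x)=\bigvee_{i=1}^k\Bigl(\bigwedge_{j<i}\Box\gamma_j\land(\Box\gamma_i\to o)\land(s_i(x))^o\Bigr).\]
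Suppose that a point~$w$ of a model satisfies the antecedent of $\tau(\pi)$, but not~$\Box o$. Among the $R$-successors of~$w$ that refute~$o$, choose $v$ such that $I(v)=\{i:v\vDash\Box\gamma_i\}$ is maximal. Since $v\nvDash\Box\zeta^o$, there is a least $i\notin I(v)$.

The set $U=\{u:v\R u\}$ is $\le$-upward closed, and consists of $R$-successors of~$w$. If $u\in U$ refutes~$o$, then $I(u)\supseteq I(v)$ by transitivity, so $I(u)=I(v)$. Every such~$u$ therefore satisfies $\Box\gamma_j$ for $j<i$, refutes $\Box\gamma_i$, and satisfies $\Box\gamma_i\to o$. It follows that $u\vDash\tau(x)$ iff $u\vDash(s_i(x))^o$.

Thus $\tau(x)\lor o$ and $(s_i(x))^o$ agree throughout~$U$. Since $\eta$ is nonmodal, $\tau(\eta^o)$ and~$\gamma_i$ also agree on~$U$. But $w\vDash\Box\tau(\eta^o)$, whence $v\vDash\Box\gamma_i$, a contradiction.
\end{proof}

For the converse, we attach a new root cluster carrying a given Heyting algebra. This is most easily done algebraically, by Artin gluing (cf.~\cite{wra}). An \emph{$L$-algebra} is a Heyting algebra with additional operations in which all theorems of~$L$ evaluate to~$1$.

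Let $B$ be an $\iK$-algebra, $H$ a nontrivial Heyting algebra, and $f\colon B\to H$ a map preserving $\land$ and~$1$. The set
\[G=\{(h,b)\in H\times B:h\le f(b)\}\]
is a Heyting algebra, with lattice operations defined coordinatewise, and
\[(h,b)\to(h',b')=\bigl((h\to h')\land f(b\to b'),\ b\to b'\bigr).\]
Put $\Box(1,1)=(1,1)$, and $\Box(h,b)=(0,\Box b)$ for all other elements. Intuitively, $H$ lives on a cluster that $R$-sees everything, and $f(b)$ is the set of its points all of whose $\le$-successors outside the cluster satisfy~$b$.

\begin{Lem}\label{lem:glue}
$G$ is an $\iK$-algebra, and the second projection is a homomorphism.

Suppose moreover that $B$ is an $L$-algebra for a standard logic~$L$, that $\Box b=0$ for all $b\ne1$, that $f(0)=0$, and that $\dia b=1$ whenever $f(b)\ne0$. Put $\dia(0,b)=(0,\dia b)$, and $\dia(h,b)=(1,1)$ for $h\ne0$. Then $G$ is an $L$-algebra, and the projection also preserves~$\dia$.
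\end{Lem}
\begin{proof}
The claims about the projection follow from the definitions. So do the facts that $\Box$ preserves finite meets, that $\Box x\le\Box\Box x$, and that $\dia$ is monotone.

Read each remaining axiom of~$L$ as an inequality, with $x=(h,b)$ and $y=(h',b')$. It holds in the second coordinate. It thus suffices to show that its right-hand side is~$1$, or its left-hand side has first coordinate~$0$.

For $\Box x\le x$ and $\dia\Box x\le\Box x$, the former happens if $x=1$, and the latter otherwise. For $x\le\dia x$, $\dia\dia x\le\dia x$, and $\dia x\le\Box\dia x$, the dividing condition is $h\ne0$. For the distribution of $\dia$ over~$\lor$, it is $h\lor h'\ne0$. For $\Box(x\to y)\le\dia x\to\dia y$, it is $x\le y$. The first coordinate of $\dia0$ is~$0$.

Finally, consider $\dia x\to\Box y\le\Box(x\to y)$. We may assume $x\nleq y$, so that $\Box y=(0,\Box b')$. If $h\ne0$, this is the value of the left-hand side. If $h=0$, then $b\nleq b'$, so $\dia b\to\Box b'\le\Box(b\to b')=0$, and the first coordinate of the left-hand side is at most $f(0)=0$.
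\end{proof}

\begin{Lem}\label{lem:refute}
Assume $\zeta\notin\Lambda$, and let $H$ be the Lindenbaum algebra of~$\Lambda$. Let $\rho_j$ have the form $o\to q_j$ for some formulas~$q_j$. Suppose that a valuation in~$G$ gives $o$ the value $(0,1)$, and each $q_j$ a value $(h_j,b_j)$ with $f(b_j)=p_j$. Then $\pi$ does not evaluate to~$1$.
\end{Lem}
\begin{proof}
The value of $\rho_j$ is $(f(b_j),b_j)$, regardless of~$h_j$. Hence $\rho_j\lor o$ has value $(p_j,1)$. The map $h\mapsto(h,1)$ is an isomorphism of~$H$ onto $[o,1]$. Since $H$ validates~$\eta$, we obtain $\eta^o=1$, whatever the values of~$\vec x$ are. On the other hand, $\zeta^o=(\zeta,1)\ne1$, so $\Box\zeta^o=(0,1)=o$. Thus $\pi$ has the value $\Box o=(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Any nontrivial Heyting algebra becomes an $\MIPC$-algebra under the \emph{two-valued} operations, given by $\Box b=1$ iff $b=1$, and $\dia b=0$ iff $b=0$.

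(i): Take fresh variables $y,z,q_1,\dots,q_m$, and form $\pi$ with $o=y\lor z$ and $\rho_j=o\to q_j$. Put $Q=\bigwedge_jq_j$, $Q_i=\bigwedge_{j\ne i}q_j$, and
\[\kappa=o\land\neg\Box(Q\to y)\land\neg\Box(Q\to z)\land\bigwedge_{i=1}^m\neg\Box(Q_i\to q_i)\land\dia Q,\]
omitting the last conjunct if the language lacks~$\dia$. We claim that
\[\pi\mathrel/\neg\boxdot\kappa\text{ is $L$-admissible}\iff\zeta\notin\Lambda.\]

Assume $\zeta\in\Lambda$. The unifier from Lemma~\ref{lem:unif} does not change $\neg\boxdot\kappa$, so it suffices to refute this formula in an $\MIPC$-algebra. Consider the powerset of the set of Boolean assignments to $y,z,\vec q$ that satisfy $y\lor z$, with the two-valued operations. Under the natural valuation, $\kappa=1$.

Now assume $\zeta\notin\Lambda$, and let $\nvdash_L\sigma(\neg\boxdot\kappa)$. We must show $\nvdash_L\sigma(\pi)$. In the Lindenbaum algebra of~$L$, the element $\boxdot\sigma(\kappa)$ generates a proper filter closed under~$\Box$. Extend it to a maximal such filter. The quotient~$B$ is a nontrivial $L$-algebra with a valuation~$v$ such that $v(\sigma(\kappa))=1$. Write $\bar\gamma=v(\sigma(\gamma))$. By the definition of~$\kappa$,
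\[\bar y\lor\bar z=1,\qquad\bar Q\nleq\bar y,\qquad\bar Q\nleq\bar z,\qquad\bar Q_i\nleq\bar q_i,\qquad\Box0=0.\]
If $b\ne1$, the filter generated by $\boxdot b$ is closed under~$\Box$, so $\boxdot b=0$ by maximality. Hence $\Box b=\Box\boxdot b=0$. If the language lacks~$\dia$, add the two-valued~$\dia$, which makes $B$ an $\MIPC$-algebra. In either case, $\dia\bar Q=1$.

Let $H$ be the Lindenbaum algebra of~$\Lambda$, and define
\[f(b)=\begin{cases}\bigwedge\{p_i:\bar Q_i\nleq b\}&\text{if }\bar Q\le b,\\0&\text{otherwise.}\end{cases}\]
This map preserves finite meets, $f(\bar q_j)=p_j$, and $f(\bar y)=f(\bar z)=f(0)=0$. If $f(b)\ne0$, then $\dia b\ge\dia\bar Q=1$. By Lemma~\ref{lem:glue}, applied to $L$ or to~$\MIPC$, the algebra $G$ validates~$L$.

Give each atom~$a$ the value $(0,v(a))$ in~$G$. The value of any $\sigma(\gamma)$ then has second coordinate~$\bar\gamma$. As $f(\bar y)=f(\bar z)=0$, the values of $\sigma(y)$ and $\sigma(z)$ must be $(0,\bar y)$ and $(0,\bar z)$. So $\sigma(o)$ has value $(0,1)$. Lemma~\ref{lem:refute}, applied to the composition of this valuation with~$\sigma$, shows that $G$ refutes $\sigma(\pi)$.

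(ii): Let $\vec p$ be parameters, and form $\pi$ with $o=\bot$ and $\rho_j=p_j$. If $\zeta\in\Lambda$, then $\pi$ is unifiable by Lemma~\ref{lem:unif}. Otherwise, equip $H$ with the two-valued operations, and evaluate each $p_j$ as itself. Then $\pi=0$ for all values of~$\vec x$, so $\pi$ has no unifier.

(iii): Form $\pi$ using the atom-free formulas
\[o=\Box^m\bot,\qquad q_j=\Box^j\bot\to\Box^{j-1}\bot,\qquad\rho_j=o\to q_j.\]
Again, $\pi$ is unifiable if $\zeta\in\Lambda$. Otherwise, let $B$ be the powerset of $\{1,\dots,m\}$, with $j\in\Box b$ iff $b$ contains all $i<j$. Put $f(b)=\bigwedge\{p_j:j\notin b\}\in H$. In~$G$, the value of $\Box^j\bot$ is $(0,\{1,\dots,j\})$ for $j\le m$. Thus $o=(0,1)$, and the second coordinate of~$q_j$ is the complement of~$\{j\}$. By Lemma~\ref{lem:refute}, $\pi$ fails under every valuation in the $\iK$-algebra~$G$, so it has no unifier.
\end{proof}

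\begin{Cor}\label{cor:undec}
Neither $\iK$, nor $\iS$, nor any standard logic has a recursively enumerable basis of admissible rules. In $\iK$ and~$\iS$, projectivity is undecidable, and no algorithm computes a finite complete set of unifiers of a given formula.
\end{Cor}
\begin{proof}
A recursively enumerable basis would allow us to enumerate the admissible rules. As $\iK$ and~$\iS$ are decidable, computing finite complete sets of unifiers would decide admissibility. So would a test for projectivity, by Corollary~\ref{cor:fin}~(ii).
\end{proof}

\begin{Rem}\label{rem:fail}
Projectivity is recursively enumerable. The model extension property of \cite{ghi:mod,jer:par} asserts a decidable condition of each finite model, so its failure is recursively enumerable too. Hence no condition of this kind characterizes projective formulas in $\iK$ or~$\iS$.
\end{Rem}

\section{Intuitionistic G\"odel--L\"ob logic}\label{sec:lob}

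In this section, $L=\iGL$. We first show that the model extension property does characterize projectivity here. We then express it as a condition on sets of types, from which a basis and a decision procedure follow.

\subsection{Projective formulas}

In an $\iGL$-model, ${\sqsubseteq}={\le}\cup R$ is a partial order. A model is \emph{rooted} if it has a $\sqsubseteq$-least point.

\begin{Def}
A \emph{variant} of a rooted model is a model that differs from it at most in the values of variables at the root. A formula~$\fii$ has the \emph{model extension property} if every rooted $\iGL$-model that satisfies~$\fii$ at all points other than the root has a variant satisfying~$\fii$.
\end{Def}

\begin{Thm}\label{thm:proj}
A formula is projective in~$\iGL$ iff it has the model extension property. If a projective formula is nonmodal, it has a nonmodal projective unifier.
\end{Thm}

We will treat boxed subformulas as parameters, as in~\cite{moj}, and afterwards solve for them using fixed points. The resulting nonmodal formula need not have the extension property for all values of the new parameters. We therefore need a local form of Ghilardi's theorem~\cite{ghi:int}. The proof uses his substitutions and a rank in the style of \cite[\S3]{jer:par}.

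\begin{Lem}\label{lem:local}
For each nonmodal formula~$\fii$, there is a nonmodal substitution~$\theta$ with the following properties for every finite intuitionistic model~$M$.
\begin{enumerate}
\item $\theta(M)$ and~$M$ have the same valuation at each point where $M$ satisfies~$\fii$.
\item If $M$ has a root~$w$, and $\theta(M)$ has a variant satisfying~$\fii$, then $\theta(M)\vDash\fii$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Sigma=\Sub(\fii)$, and let $V$ be the set of variables in~$\Sigma$. For $a\sset V$, put $\theta_a(x)=\fii\to x$ if $x\in a$, and $\theta_a(x)=\fii\land x$ if $x\in V\smallsetminus a$. A \emph{round} applies all the~$\theta_a$ to a model in a fixed order. Let $\theta$ be the substitution that performs $2|\Sigma|+1$ rounds.

At any stage, call a point good if it currently satisfies~$\fii$, and bad otherwise. No step changes the valuation at a good point, so good points remain good. This proves~(i). Let $t(u)=\{\chi\in\Sigma:u\vDash\fii\to\chi\}$, computed at the current stage. This set can only grow along~$\le$, and can only shrink with time. If $\theta_a$ is applied while $u$ is bad, the variables from~$V$ true at~$u$ afterwards are those in $a\cap t(u)$.

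Assume the hypothesis of~(ii). We first observe that a point~$v$ which is maximal among the bad points at the start of a round is good at its end. Indeed, all points strictly above~$v$ already have their final valuation. By the hypothesis, some choice $a\sset V$ of variables true at~$v$ makes $v$ good. As valuations are upward closed, $a\sset t(v)$ while $v$ is bad. Thus $v$ becomes good at the latest when $\theta_a$ is applied.

Let $e(u)$ be the set of parameters from~$\Sigma$ true at~$u$, and call $|t(u)|+|e(u)|$ the \emph{rank} of~$u$. Ranks lie between $0$ and~$2|\Sigma|$. It thus suffices to show that each round either removes all bad points or decreases their maximal rank.

Suppose that $u$ is bad at the end of a round, and its rank is then at least the maximal rank of a bad point at the start. Let $U$ be the set of points $v\ge u$ that were bad at the start. By monotonicity, $e(v)=e(u)$ for all $v\in U$, and $t(v)$ is one and the same set~$t$ for all $v\in U$ throughout the round.

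Fix a maximal $v\in U$, and consider the step that makes it good. Just after this step, the type of~$v$ is $t(v)=t$. Let $U'\sset U$ be the set of points that were bad just before the step. Then $u,v\in U'$, and after the step, all points of~$U'$ agree on the atoms in~$\Sigma$.

We show by induction on $\chi\in\Sigma$ that each $v'\in U'$ now satisfies $\chi$ iff $\chi\in t$. Only the case $\chi=\alpha\to\beta$ needs an argument. If $\chi\notin t$, then $\chi$ fails at a previously good point above~$v'$. If $\chi\in t$, it holds at all such points. The other points above~$v'$ lie in~$U'$, so they agree with~$v$ on $\alpha$ and~$\beta$, and $v\vDash\chi$. Hence $v'\vDash\chi$.

Since $\fii\in t$, it follows that $u$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $\sigma$ be a projective unifier of~$\fii$, and let $M$ satisfy $\fii$ outside its root. Then $\sigma(M)$ is a variant of~$M$ satisfying~$\fii$.

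Conversely, assume that $\fii$ has the model extension property. Let $\Box\chi_1,\dots,\Box\chi_k$ be its boxed subformulas, and $b_1,\dots,b_k$ auxiliary fresh parameters. For $\chi\in\Sub(\fii)$, obtain $\chi^\circ$ by replacing each outermost $\Box\chi_i$ with~$b_i$. Let $\theta$ be given by Lemma~\ref{lem:local} for~$\fii^\circ$.

By the fixed point theorem for~$\iGL$ (Sambin~\cite{sam}), an equation $b\leftrightarrow\Box\gamma(b)$ has the provable solution $\Box\gamma(\top)$. Solving for one $b_i$ at a time and substituting in the other equations, we find formulas $\beta_1,\dots,\beta_k$ without~$\vec b$ such that
\[\vdash_L\beta_i\leftrightarrow\Box\,\theta(\chi_i^\circ)[\vec\beta/\vec b].\]
Put $\sigma(x)=\theta(x)[\vec\beta/\vec b]$. If $\fii$ is nonmodal, this is just~$\theta$. Induction on $\chi\in\Sub(\fii)$ gives $\vdash_L\sigma(\chi)\leftrightarrow\theta(\chi^\circ)[\vec\beta/\vec b]$. In particular, $\vdash_L\sigma(\Box\chi_i)\leftrightarrow\beta_i$. For an $\iGL$-model~$M$, let $M^\circ$ be the intuitionistic model obtained by forgetting~$R$ and evaluating $b_i$ as~$\beta_i$. Then
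\begin{equation}\label{eq:circ}
\sigma(M),u\vDash\chi\iff\theta(M^\circ),u\vDash\chi^\circ\qquad(\chi\in\Sub(\fii)).
\end{equation}
We will use twice that the values of boxed formulas at points $u\ge w$ depend only on the valuation strictly $\sqsubseteq$-above~$w$.

First, let $M\vDash\fii$. We show by downward $\sqsubseteq$-induction that $\sigma(M)$ and~$M$ have the same valuation at each~$w$. By the induction hypothesis, they agree on all $\Box\chi_i$ at points $u\ge w$. At these points, $b_i$ therefore holds in~$M^\circ$ iff $\Box\chi_i$ holds in~$M$. So $M^\circ,w\vDash\fii^\circ$, and Lemma~\ref{lem:local}~(i) applies. Thus $\fii\vdash_L\sigma(x)\leftrightarrow x$.

Second, let $M$ be any $\iGL$-model. We show $\sigma(M),w\vDash\fii$ by downward $\sqsubseteq$-induction. By the induction hypothesis and the extension property, the submodel of $\sigma(M)$ generated by~$w$ has a variant satisfying~$\fii$. Passing to this variant does not affect boxed formulas. By~\eqref{eq:circ}, the restriction of $\theta(M^\circ)$ to $\{u:u\ge w\}$ thus has a variant satisfying~$\fii^\circ$. Lemma~\ref{lem:local}~(ii) gives $\theta(M^\circ),w\vDash\fii^\circ$, as required. Hence $\vdash_L\sigma(\fii)$.
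\end{proof}

\subsection{Extension rules}

The rules below combine a form of Visser's rules for~$\IPC$ (see~\cite{iem}) with the irreflexive extension rules of \cite[\S5]{jer:par}. They describe a point whose $\le$-successors and $R$-successors are prescribed separately.

\begin{Def}
Let $n,m\ge0$, and let $E,E'$ be disjoint finite sets of parameters. Put
\[\delta=\bigvee_{i<n}x_i\lor\bigvee_{j<m}\Box x'_j\lor\bigvee E',\qquad\varepsilon=\Box z\land\bigwedge E.\]
The corresponding \emph{extension rule} is
\[\frac{\varepsilon\land(\delta\to y)\to\delta}{\{\varepsilon\land y\to x_i:i<n\}\cup\{\boxdot z\to x'_j:j<m\}}.\]
\end{Def}

\begin{Def}
A set $T\sset\mathcal P(\Sigma)$ is \emph{extensible} if for all $X,Y\sset T$ and $E\sset\Par\cap\bigcap X$, where $\bigcap\varnothing=\Sigma$, there is $c\in T$ such that:
\begin{itemize}
\item[(a)] $c\sset\bigcap X$ and $c\cap\Par=E$;
\item[(b)] an implication $\alpha\to\beta\in\bigcap X$ belongs to~$c$ iff $\alpha\notin c$ or $\beta\in c$;
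\item[(c)] a formula $\Box\chi\in\bigcap X$ belongs to~$c$ iff $\chi,\Box\chi\in\bigcap Y$.
\end{itemize}
\end{Def}

\begin{Thm}\label{thm:basis}
The following are equivalent for any rule $\Gamma/\Delta$, where $\Sigma=\Sub(\Gamma\cup\Delta)$.
\begin{enumerate}
\item $\Gamma/\Delta$ is not admissible in~$\iGL$.
\item $\Gamma/\Delta$ is not derivable from the extension rules over~$\iGL$.
\item There is a coherent extensible $T\sset\mathcal P(\Sigma)$ with $\Gamma\sset\bigcap T$ and $\Delta\cap\bigcap T=\varnothing$.
\end{enumerate}
In particular, the extension rules form a basis of $\iGL$-admissible rules.
\end{Thm}
\begin{proof}
(i)${}\to{}$(ii): It suffices to show that the extension rules are admissible. If $\sigma$ unifies no conclusion of such a rule, there is an $\iGL$-model~$N$ such that $\sigma(N)$ refutes all of them. Add an $R$-irreflexive point~$w$ at which exactly the atoms in~$E$ hold. Let its proper $\le$-successors be the points of~$N$ satisfying $\sigma(\varepsilon\land y)$, and its $R$-successors the points satisfying $\sigma(\boxdot z)$. This gives an $\iGL$-model. The point~$w$ satisfies $\sigma(\varepsilon)$ and refutes $\sigma(\delta)$. Since all its proper $\le$-successors satisfy $\sigma(y)$, it also satisfies $\sigma(\delta\to y)$. Thus $\sigma$ does not unify the premise.

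(ii)${}\to{}$(iii): By cut and Zorn's lemma, there is a set $\Theta\supseteq\Gamma$ disjoint from~$\Delta$ such that each derivable rule with all premises in~$\Theta$ has a conclusion in~$\Theta$. In particular, $\Theta$ is closed under~$\vdash_L$, so it is the intersection of the prime theories that include it. All prime theories below are understood to include~$\Theta$. The set~$T$ from Lemma~\ref{lem:filt} is coherent, and $\bigcap T=\Theta\cap\Sigma$. We must prove that it is extensible.

Given $X,Y,E$, take the extension rule with $E'=(\Sigma\cap\Par)\smallsetminus E$, instantiated as follows. Let $y$ be the conjunction of $\bigcap X$, and let the $x_i$ enumerate $\Sigma\smallsetminus\bigcap X$. Let $z$ be the conjunction of all $\chi$ such that $\Box\chi\in\bigcap X$ and $\chi,\Box\chi\in\bigcap Y$. Let the $x'_j$ enumerate all $\chi$ such that $\Box\chi\in\Sigma$ and $\{\chi,\Box\chi\}\nsubseteq\bigcap Y$.

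For each~$i$, some prime theory~$P$ with $P\cap\Sigma\in X$ contains $\varepsilon\land y$ and omits~$x_i$. For each~$j$, some prime theory~$P$ with $P\cap\Sigma\in Y$ contains $\boxdot z$ and omits~$\boxdot x'_j$. Since $\boxdot z\to x'_j\vdash_L\boxdot z\to\boxdot x'_j$, no conclusion of the rule is in~$\Theta$. Neither, therefore, is the premise. So there is a prime theory~$P$ that contains $\varepsilon$ and $\delta\to y$, and omits~$\delta$. Choose one for which $c=P\cap\Sigma$ is maximal.

Conditions (a) and~(c) follow from $\varepsilon\in P$ and $\delta\notin P$. The left-to-right implication in~(b) is modus ponens. Suppose $\alpha\to\beta\in\bigcap X\smallsetminus c$, and take a prime theory $P'\supseteq P$ containing~$\alpha$ and omitting~$\beta$. Then $y\notin P'$, so $\delta\notin P'$. Maximality gives $P'\cap\Sigma=c$, whence $\alpha\in c$ and $\beta\notin c$.

(iii)${}\to{}$(i): We check that $\psi_T$ has the model extension property. Let $M$ have root~$w$, and let all other points have types in~$T$. Let $X$ be the set of types of proper $\le$-successors of~$w$, $Y$ the set of types of its $R$-successors, and $E$ the set of parameters from~$\Sigma$ true at~$w$. Take $c\in T$ satisfying (a)--(c), and make exactly the variables in~$c$ true at~$w$. By~(a), this defines a variant of~$M$.

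Induction on formulas shows that $w$ now has type~$c$. The steps for $\bot,\land,\lor$ use coherence, and the step for~$\to$ uses (a) and~(b). Finally, $w\vDash\Box\chi$ iff $\chi\in\bigcap Y$. By the frame conditions, the latter implies $\Box\chi\in\bigcap X\cap\bigcap Y$, so it is equivalent to $\Box\chi\in c$ by (a) and~(c).

By Theorem~\ref{thm:proj}, $\psi_T$ has a projective unifier~$\sigma$. The formula $\psi_T$ derives every member of~$\Gamma$. It derives no member of~$\Delta$, as $M_T$ shows. Hence $\sigma$ unifies $\Gamma$, but no member of~$\Delta$.
\end{proof}

\begin{Cor}
Admissibility in~$\iGL$ is coNEXP-complete, with or without parameters.
\end{Cor}
\begin{proof}
To verify nonadmissibility, guess $T$ as in Theorem~\ref{thm:basis}~(iii). Coherence is checked by evaluating $\Sigma$ in~$M_T$. Conditions (a)--(c) depend on $X$ and~$Y$ only through their intersections, and $s\sset\Sigma$ is such an intersection iff $s=\bigcap\{d\in T:s\sset d\}$. The whole verification thus takes exponential time.

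Taking $R=\varnothing$ shows that $\iGL$ is conservative over~$\IPC$. So a nonmodal rule that is not admissible in~$\IPC$ is not admissible in~$\iGL$. The converse also holds, since for a nonmodal rule, the substitution in the proof of (iii)${}\to{}$(i) can be chosen nonmodal by Theorem~\ref{thm:proj}. Parameter-free admissibility in~$\IPC$ is coNEXP-hard~\cite{jer:comp}.
\end{proof}

\section{Conclusion}

In $\IPC$ and in the basic transitive classical modal logics, finitary unification and decidable admissibility have a common source, the description of projective formulas by finite models. Over an intuitionistic base, the two properties come apart. Finitary unification needs only that the faulty part of a model interacts with the rest through finitely many definable conditions, which is true in $\iK$, $\iS$, and~$\iGL$ alike. To decide admissibility, one also has to recognize when a root cluster can be repaired. This is a finite problem in~$\iGL$, while in $\iK$ and~$\iS$ it subsumes derivability in arbitrary finitely axiomatized superintuitionistic logics.

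Our undecidability theorem covers the logics with~$\dia$, but the construction in Section~\ref{sec:apx} does not as it stands preserve their frame conditions.

\begin{Prob}
Do $\lgc{CS4}$, $\lgc{IK4}$, and $\lgc{IS4}$ have finitary unification?
\end{Prob}

\end{document}
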